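\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lf}{\preccurlyeq}

\begin{document}
\title{A modified linear sieve of level $5/8$, and sifted shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct upper bound sieve weights for which the primes up to $x$ have level of distribution $x^{5/8-\eps}$, and whose main term is within a factor $1.017$ of that of the linear sieve. Lichtman obtained level $x^{10/17}$ with modified weights, and Pascadi obtained $x^{3/5}$ with Iwaniec's weights. For shifted primes we remove the loss: both the upper and the lower bound of the linear sieve hold at level $x^{5/8}$ in the range $1\le s\le3$.
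\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a finite set of integers in which the multiples of $d$ number $g(d)|\A|+r_\A(d)$. Let $S(\A,z)$ count the elements with no prime factor below $z$, and put $V(z)=\prod_{p<z}(1-g(p))$. The linear sieve of level $D=z^s$ gives
\[
S(\A,z)\le|\A|V(z)\big(F(s)+o(1)\big)+\sum_{d\mid P(z)}\lambda^+(d)\,r_\A(d),
\]
and a similar lower bound with a function $f(s)$. When $\A$ consists of shifted primes, the size of $D=x^\theta$ is dictated by the range in which we know
\begin{equation}\label{eq:equi}
\sum_{\substack{d\le D\\(d,a)=1}}\lambda(d)\Big(\pi(x;d,a)-\frac{\pi(x)}{\varphi(d)}\Big)\ll_{a,A}\frac{x}{(\log x)^A}.
\end{equation}

The Bombieri--Vinogradov theorem allows $\theta<\frac12$. For Iwaniec's well-factorable form \cite{Iw} of $\lambda^+$, Bombieri, Friedlander and Iwaniec \cite{BFI} reached $\frac47$ and Maynard \cite{May} reached $\frac7{12}$. Lichtman \cite{L1} modified the weights and reached $\frac{10}{17}$, losing a factor $1.000081$ in the main term for $s\le 3$. Pascadi \cite{P2} then reached $\frac35$ with Iwaniec's weights.

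For triply well-factorable weights, the exponent $\frac35$ of \cite{May} was raised to $\frac{66}{107}$ in \cite{L2} and to $\frac58$ in \cite{P2}. The value $\frac58$ is also what these arguments give under Selberg's eigenvalue conjecture. The linear sieve weights are not triply well-factorable, but we show that a modification of them reaches this exponent.

\begin{theorem}\label{thm:main}
Let $0<\eps<\frac18$ and $D=x^{5/8-\eps}$. There is a sequence $\lambda^*(d)\in\{-1,0,1\}$, supported on $d\le D$, with the following properties.

\textnormal{(1) Equidistribution:} \eqref{eq:equi} holds for $\lambda=\lambda^*$ and all fixed $a\ne0$, $A>0$, with a constant depending also on $\eps$.

\textnormal{(2) Sieve bound:} if $g$ satisfies \eqref{eq:dim}, $s\ge1$ is fixed and $z=D^{1/s}$, then
\[
S(\A,z)\le|\A|V(z)\big(1.017\,F(s)+o(1)\big)+\sum_{d\mid P(z)}\lambda^*(d)\,r_\A(d).
\]
\end{theorem}

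For $s\le3$, a sieve of level $x^\theta$ that loses a factor $c$ has main term proportional to $2c/\theta$. This is the quantity to compare.

\begin{center}
\begin{tabular}{l|c|l|l}
 & $\theta$ & $c$ & $2c/\theta$\\\hline
Bombieri--Friedlander--Iwaniec \cite{BFI} & $4/7$ & 1 & 3.5\\
Maynard \cite{May} & $7/12$ & 1 & 3.4286\\
Lichtman \cite{L1} & $10/17$ & 1.000081 & 3.4003\\
Pascadi \cite{P2} & $3/5$ & 1 & 3.3334\\
Theorem \ref{thm:main} & $5/8$ & 1.017 & 3.2544
\end{tabular}
\end{center}

\subsection{Application to shifted primes}
One would like to have the linear sieve itself at level $x^{5/8}$, with both bounds and no loss. For shifted primes we prove this in the range $1\le s\le3$.

\begin{theorem}\label{thm:shifted}
Let $\A=\{p+2:2<p\le x\}$ and $V(z)=\prod_{2<p<z}(1-\frac1{p-1})$. Fix $s\ge1$ and let $z=x^{5/(8s)}$. If $s\le3$, then
\[
f(s)-o(1)\le\frac{S(\A,z)}{\pi(x)V(z)}\le F(s)+o(1).
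\]
If $s>3$, the same holds with $0.996f(s)$ and $1.001F(s)$.
\end{theorem}

The proof applies to any fixed nonzero even shift. The lower bound shows that, for every $c<\frac5{16}$, there are $\gg x/(\log x)^2$ primes $p\le x$ such that $p+2$ has no prime factor below $x^c$. The level of \cite{BFI} gives $c<\frac27$. The upper bound gives at once
\[
\pi_2(x)\le\big(\tfrac{16}5+o(1)\big)\Pi(x),\qquad \Pi(x)=\frac{\mathfrak S x}{(\log x)^2},\quad \mathfrak S=2\prod_{p>2}\Big(1-\frac1{(p-1)^2}\Big),
\]
for the number of twin primes. This is already below the constants $3.29956$, $3.229$ and $3.203$ of \cite{L1,L2,P2}; we do not optimize it here.

We have not removed the factor $1.017$ for general sets, nor the small losses for $s>3$. Remark \ref{rem:limit} describes the obstacle.

\subsection{Outline of the main ideas}
We use the dispersion method as arranged in \cite{BFI,May}. After a first Cauchy--Schwarz inequality, part of the modulus occurs in two copies. In \cite{May,L2,P2} a factor of one copy is kept inside a second Cauchy--Schwarz inequality. We keep factors of both copies inside, so a prime can be used once, twice or not at all. At level $x^{5/8}$ this lets us append a prime $p$ to a modulus $d$ whenever $dp^{5/2}\le D$, where triple factorization asks for $dp^3\le D$. At some cost in the level we can lower the exponent to $\frac94$.

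The last step needs cancellation in a complementary divisor, also in the exceptional spectrum. Lemma \ref{lem:ls} supplies it. It builds on Pascadi's observation \cite{P1} that dispersion coefficients have concentrated Fourier transforms, and adds an average over the level. A level-averaged inequality for level-dependent phases appears in \cite[Theorem 4.1]{P3}.

The linear sieve needs the exponent $2$. Following Lichtman \cite{L1}, we alter the inclusion--exclusion at the offending steps and let the level vary with the modulus. For Theorem \ref{thm:shifted} we keep these steps and bound them by Chen's switching principle. We recover the resulting loss by a weighted inequality of the kind used by Chen \cite{Chen} and Fouvry--Grupp \cite{FG}, applied at every depth as in Wu \cite{Wu}.

\section*{Notation}
We write $P^-(n)$ for the least prime factor of $n$, with $P^-(1)=\infty$, and $e(t)=e^{2\pi it}$. The Kloosterman sum is $S(m,n;c)$, and $\|\cdot\|$ is the $\ell^2$ norm. The \emph{exponent vector} of $d=p_1\cdots p_k$ is $(t_1,\dots,t_k)$, where $p_i=x^{t_i}$. A \emph{polytope} is a set defined by finitely many linear inequalities, strict or not, independent of $x$. We fix a smooth $\psi\ge0$, compactly supported in $(0,\infty)$ and equal to $1$ on a sufficiently long interval.

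\section{Technical setup and results}

\subsection{Factorization of moduli and equidistribution}
Fix $a\neq0$. For a sequence $c_n$ and $(q,a)=1$, put
\[
\mathcal E(c;q)=\sum_n c_n\Big(\1_{n\equiv a\,(q)}-\frac{\1_{(n,q)=1}}{\varphi(q)}\Big).
\]

\begin{proposition}\label{prop:II}
Fix $\eps,\eta,A>0$. Let $MN\asymp x$ with $x^{1/3}\ll N\ll x^{1/2}$, and let $Q,R_0,R_1,R_2\ge1$. Put $L=R_1R_2^2$ and $Z=N^2R_0^2R_1$. Suppose that
\begin{equation}\label{eq:cond}
Q\le Nx^{-\eps},\qquad ZL^2\le x^{3/2-\eps},\qquad QZL^4\le Nx^{2-\eps},
\end{equation}
and that either $Z\le x^{1-\eps}$ or $R_0=R_1=1$.

Let $\alpha_n$ $(n\asymp N)$ and $\beta_m$ $(m\asymp M)$ be divisor-bounded. Assume that $\alpha$ satisfies the Siegel--Walfisz condition and is supported on $P^-(n)\ge z_0:=\exp(\sqrt{\log x})$. Let $\gamma_q$ $(q\asymp Q)$ be bounded. Let $\lambda=\lambda^{(0)}*\lambda^{(1)}*\lambda^{(2)}$, where $\lambda^{(i)}$ is bounded and supported on $r\asymp R_i$ with $P^-(r)\ge x^\eta$. Then
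\[
\sum_{(q,a)=1}\sum_r\gamma_q\lambda_r\,\mathcal E(\alpha*\beta;qr)\ll\frac x{(\log x)^A}.
\]
\end{proposition}

We restate these conditions in terms of exponents. Fix $0<\varpi<10^{-2}$ and $0<\vartheta\le\frac58-4\varpi$. Consider the convex cone
\[
\mathcal C=\{(u_1,u_2,u_3):\ u_1\ge0,\ u_3\ge0,\ 2u_2+u_3\ge0,\ u_1+4u_2+u_3\ge0\}\supset\mathbb R_{\ge0}^3.
\]

\begin{definition}
Let $\nu\in[\frac13,\frac12]$. Partition the entries of a vector $\mathbf t$ into classes $I_*,I_0,I_1,I_2$, with sums $\sigma_*,\sigma_0,\sigma_1,\sigma_2$. The \emph{state} of the partition is
\[
\big(\nu-2\varpi-\sigma_*,\ \ \tfrac14-\varpi-\sigma_1-2\sigma_2,\ \ \max(0,1-2\varpi-2\nu)-2\sigma_0-\sigma_1\big).
\]
We call $\mathbf t$ \emph{admissible} if for every such $\nu$ some partition has its state in $\mathcal C$.
\end{definition}

\begin{theorem}\label{thm:equi}
Fix $\eta>0$. Let $d=p_1\cdots p_k$ run over the products whose exponent vector lies in a polytope of admissible vectors in $[\eta,1]^k$. Let $c_n$ count the representations of $n\le x$ as $p_1'\cdots p_l'$ with exponent vector in a polytope in $[\eta,1]^l$. Then for $|\xi_b|\le1$ and every $A>0$,
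\[
\sum_{\substack{b\le x^\varpi\\(b,a)=1}}\xi_b\sum_d\mathcal E(c;bd)\ll\frac x{(\log x)^A}.
\]
\end{theorem}

Both results are proved in Section \ref{sec:rem}. The factor $\1_{(n,bd)=1}$ may be dropped from $\mathcal E(c;bd)$ at a total cost $O(x^{1-\eta/2})$.

\subsection{Sieve setup}
Let $P(z)$ be the product of the sifting primes below $z$, and $\A_d=\{n\in\A:d\mid n\}$. As in \cite{L1}, $g$ is multiplicative with $0\le g(p)<1$, and
\begin{equation}\label{eq:dim}
\frac{V(w)}{V(z)}=\frac{\log z}{\log w}\Big(1+O\Big(\frac1{\log w}\Big)\Big)\qquad(2\le w\le z).
\end{equation}
Put $\Phi_0^+(s)=sF(s)/2e^\gamma$ and $\Phi_0^-(s)=sf(s)/2e^\gamma$. Then $\Phi_0^+=1$ on $(0,3]$ and $\Phi_0^-(s)=\log(s-1)$ on $[2,4]$. Moreover
\begin{equation}\label{eq:dde}
(\Phi_0^\pm)'(s)=\frac{\Phi_0^\mp(s-1)}{s-1}
\end{equation}
for $s>3$ and $s>2$ respectively. Finally $\Phi_0^-(s)\le\frac12e^{-\gamma}s\le\Phi_0^+(s)$, and both differences are $O(e^{-s})$. See \cite[Chapter 12]{FI}.

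\section{Admissible support}

\begin{definition}
The \emph{size} of $\mathbf u\in\mathbb R^3$ is $u_1+\frac12(u_2+u_3)$. A vector $\mathbf t$ has \emph{capacity} $\rho\ge0$ if, for every $\nu\in[\frac13,\frac12]$, some partition has its state in $\mathbf u+\mathcal C$ for some $\mathbf u\in\mathbb R_{\ge0}^3$ of size $\rho$. We use the same words for an integer with exponent vector $\mathbf t$.
\end{definition}

A vector of capacity $\rho$ is admissible and has every smaller capacity. Putting a new entry $t$ in $I_*,I_0,I_1,I_2$ subtracts from the state, respectively,
\[
(t,0,0),\qquad(0,0,2t),\qquad(0,t,t),\qquad(0,2t,0).
\]
Each of these has size $t$. Define
\[
c(y)=\min\big(y,\ 4y-\tfrac92,\ 8y-10\big),
\]
so that $c(y)=y$ for $y\ge\frac32$.

\begin{lemma}\label{lem:cap}
If $\mathbf t$ has capacity $(y+1)t$ with $y\ge\frac54$, then $(\mathbf t,t)$ has capacity $c(y)t$.
\end{lemma}
\begin{proof}
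Fix $\nu$ and take $\mathbf u$ as in the definition. If $u_1\ge t$, put $t$ in $I_*$. Otherwise put $t$ in $I_{2-j}$, where $j=\min(2,\lfloor u_3/t\rfloor)$. This turns $\mathbf u$ into a vector $(u_1,-v,u)$ of size $yt$ with $u\ge0$. If $v\le0$ we are done. If $v>0$, then $j<2$, so $u<t$ and
\[
v=2u_1+u-2yt<(3-2y)t\le t/2.
\]

Suppose $u\ge4v$. Subtracting $(0,-v,4v)\in\mathcal C$ leaves a nonnegative vector of size $yt-\frac32v\ge(4y-\frac92)t$.

Suppose $u<4v$. We have $u=v+2yt-2u_1>v+t/2>2v$, so $(4v-u,-v,u)\in\mathcal C$. Subtracting this leaves $(u_1+u-4v,0,0)$, and $u_1+u-4v=2yt-u_1-3v>(8y-10)t$.
\end{proof}

The first two primes may be larger.

\begin{lemma}\label{lem:top}
The empty vector has capacity $\vartheta$. If $t_1\le\vartheta/2$, then $(t_1)$ has capacity $\vartheta-t_1$. If also $t_2\le t_1$ and $2t_1+3t_2\le\frac85\vartheta$, then $(t_1,t_2)$ has capacity $\vartheta-t_1-t_2$.
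\end{lemma}
\begin{proof}
The initial state is nonnegative and has size at least $\frac58-\frac72\varpi$. Since $t_1\le\frac5{16}<\nu-2\varpi$, we may put $t_1$ in $I_*$. If $t_1+t_2\le\nu-2\varpi$, put $t_2$ there too. Otherwise $1-2\varpi-2\nu>1-6\varpi-2t_1-2t_2\ge t_2$. Since $t_2\le\frac15$, we may then put $t_2$ in $I_1$. The state stays nonnegative in each case.
\end{proof}

\begin{remark}\label{rem:limit}
Proposition \ref{prop:II} does not cover the whole support of the linear sieve. Ignore $\eps$, and take $N=x^{1/3}$ and $QR_0R_1R_2=x^{5/8}$. The hypotheses then force $Q=N$ and $L=x^{1/4}$. If the modulus consists of six primes of size $x^{5/56}$ and many tiny primes, the exponent of $L$ lies in $\frac5{56}\mathbb Z+[0,\frac1{21}]$. This set omits $\frac14$.
\end{remark}

\section{Modification of the linear sieve}

\subsection{The sieve functions}
We use two sets of parameters: Case I for Theorem \ref{thm:main}, and Case II for Theorem \ref{thm:shifted}.
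\[
\text{I: }\ \beta=2.275,\ E_0=E_1=0.03;\qquad\quad\text{II: }\ \beta=2,\ E_0=0.006,\ E_1=-0.013.
\]
For $\beta-1\le y\le\frac32$ put $\chi(y)=(1+E_1)/c(y)$, except that in Case II we put $\chi(y)=\kappa:=0.925$ for $y<1.4$. Let
\[
G(s)=\begin{cases}\frac15E_0e^{8-2s},&s\ge4,\\[2pt] \frac15E_0+E_0\log\frac3{s-1},&\frac72\le s\le4,\\[2pt] G(\frac72)+E_1\log\frac{5/2}{s-1},&2\le s\le\frac72.\end{cases}
\]
Put $\widetilde G(s)=G(s)$ for $s\ge\frac52$, $\widetilde G(s)=\log(s-1)$ for $2\le s<\beta$, and
\[
\widetilde G(s)=G(s)+\int_{s-1}^{3/2}\Big(\chi(y)-\frac{1+E_1}y\Big)dy\qquad(\beta\le s\le\tfrac52).
\]
Let $T(u)=\int_u^\infty\widetilde G(v)\,dv/v$. Define $E(s)$ to be $E_1$ on $(0,\frac52]$, $E_0$ on $(\frac52,3]$, and $\max(0,T(s-1))$ for $s>3$. Our sieve functions are
\[
\Phi^+=\Phi_0^++E,\qquad\Phi^-=\Phi_0^--\widetilde G.
\]
They satisfy
\begin{equation}\label{eq:sand}
\Phi^-(s)\le\tfrac12e^{-\gamma}s\le\Phi^+(s).
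\end{equation}
Indeed $E,\widetilde G\ge-0.02$. They can be negative only for $s\le\frac52$ and $s\le\frac72$ respectively, and there the corresponding inequality for $\Phi_0^\pm$ has a margin of $0.06$.

\begin{lemma}\label{lem:num}
In both cases $T(2)\le E_0$, and $\int_{s-1}^\infty E(y)\,dy/y\le G(s)$ for $s\ge2$.
\end{lemma}
\begin{proof}
By the definition of $G$, the second claim follows from
\[
T(u)\le E_0B(u)\quad(u\ge2),\qquad B(u)=\tfrac25(u+1)e^{4-2u}.
\]
The function $\widetilde G$ is piecewise elementary. Integrating it gives the following upper bounds for $T/E_0$; the last row lists lower bounds for $B$.
\begin{center}
\begin{tabular}{c|cccccccc}
$u$&2&2.1&2.15&2.2&2.3&2.5&3&4\\\hline
I&.99&.91&.82&.70&.46&.28&.14&.025\\
II&.94&.62&.47&.32&.10&.02&&\\
$B$&1.2&1.01&.93&.85&.72&.51&.21&.036
\end{tabular}
\end{center}
The first column gives $T(2)\le E_0$. On $[2,\frac52]$ the function $T$ decreases, apart from a final rise to $T(\frac52)$ in Case II. Each of the first five entries in rows I and II is below the next entry for $B$, which settles this range.

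For $u\ge\frac52$ it suffices to treat Case I, where $G/E_0$ is larger. There $T$ is convex. So on $[\frac52,4]$, $T/E_0$ lies below the broken line through the tabulated points, and this line lies below $B$. For $u\ge4$ we have $T(u)/E_0\le\frac1{40}e^{8-2u}\le B(u)$.
\end{proof}

\subsection{The recursion}
Fix a small $\eta>0$. A \emph{node} is a term $S(\A_d,x^\tau)$ with $\tau\ge\eta$ and $P^-(d)\ge x^\tau$, together with a capacity $\rho>0$ of $d$ such that $dx^\rho\le x^\vartheta$. It is an upper or a lower node according to the bound we want. With $s=\rho/\tau$, its \emph{value} is $\Phi^+(s)/\rho$ or $\Phi^-(s)/\rho$ respectively. A \emph{leaf} is a term $S(\A_d,x^\eta)$ with $d$ admissible that we do not expand further. Its value is $e^{-\gamma}/2\eta$.

Write $p=x^t$ and $y=\rho/t-1$. We expand an upper node by
\begin{equation}\tag{U}
S(\A_d,x^\tau)\le S(\A_d,x^\eta)-\sum_{\eta\le t<\tau,\ y\ge\beta}S(\A_{dp},p).
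\end{equation}
The terms of the sum are lower nodes of capacity $yt$, by Lemma \ref{lem:cap}. We expand a lower node with $s\ge\beta$ by
\begin{equation}\tag{L}
S(\A_d,x^\tau)=S(\A_d,x^\eta)-\sum_{\eta\le t<\tau}S(\A_{dp},p).
\end{equation}
The terms of this sum are upper nodes of capacity $c(y)t$. There is one exception: in Case II the terms with $y<1.4$ are called \emph{switched}. They are not expanded, and have value $\kappa/t$.

The value of a right-hand side is found by replacing each term by its value and $\sum_p$ by $\int dt/t$.

\begin{lemma}\label{lem:rules}
The right side of \textnormal{(U)} has value at most $\Phi^+(s)/\rho$, provided that $s>\frac52$ in Case II. The right side of \textnormal{(L)} has value at least $\Phi^-(s)/\rho$.
\end{lemma}
\begin{proof}
Put $s'=\rho/\eta$. For (U), the value multiplied by $\rho$ is
\[
\tfrac12e^{-\gamma}s'-\int_{\max(s-1,\beta)\le y\le s'-1}\Phi^-(y)\frac{dy}y.
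\]
By \eqref{eq:sand} this is nondecreasing in $s'$. Since $\Phi^-=0$ on $[2,\beta)$, its limit as $s'\to\infty$ is $\Phi_0^+(s)+T(\max(s-1,2))$, by \eqref{eq:dde}. This is at most $\Phi^+(s)$ by Lemma \ref{lem:num}.

For (L), extend $\chi$ by $\chi(y)=\Phi^+(y)/y$ for $y>\frac32$. The value multiplied by $\rho$ is $\frac12e^{-\gamma}s'-\int_{s-1}^{s'-1}\chi(y)\,dy$. This is nonincreasing in $s'$, and its limit is
\[
\Phi_0^-(s)-\int_{s-1}^\infty\Big(\chi(y)-\frac{\Phi_0^+(y)}y\Big)dy\ \ge\ \Phi_0^-(s)-\widetilde G(s),
\]
again by Lemma \ref{lem:num}.
\end{proof}

If every term in the sum in (L) is taken as an upper node of full capacity $yt$, the same proof works for $s\ge2$ with $G$ in place of $\widetilde G$. Lemma \ref{lem:top} allows this near the root.

\subsection{Proof of Theorem \ref{thm:main}}
Write $D=x^\theta$ and $z=x^\tau$. Take $\varpi$ small in terms of $\eps$, put $\vartheta=\theta-\varpi$, and take $\eta$ small in terms of $\varpi$. We work in Case I.

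For $d=p_1\cdots p_k$ with $p_1>\dots>p_k\ge x^\eta$, define $\rho_2=\vartheta-t_1-t_2$ and $\rho_j=c(\rho_{j-1}/t_j-1)t_j$ for $j\ge3$. Let $\mathcal D^*$ consist of $1$ and those $d$ for which
\[
t_1\le\tfrac8{25}\vartheta,\qquad (\beta+1)t_j\le\rho_{j-1}\quad\text{for all odd }j\text{ with }3\le j\le k.
\]
By Lemmas \ref{lem:cap} and \ref{lem:top}, their exponent vectors form finitely many polytopes of admissible vectors, and $d\le x^\vartheta$. Let $\xi^\pm$ be the linear sieve weights of level $x^\varpi$. Define
\[
\lambda^*(bd)=\mu(d)\,\xi^\pm(b)\qquad\big(b\mid P(x^\eta),\ d\in\mathcal D^*\big),
\]
where the sign is that of $\mu(d)$, and put $\lambda^*=0$ elsewhere. Part (1) follows from Theorem \ref{thm:equi} with $l=1$.

If $\tau\le\eta$, part (2) is the linear sieve of level $x^\varpi$, since $F(\varpi/\eta)<1.017$. So let $\tau>\eta$. Expand $S(\A,z)$, with capacity $\vartheta$, by (U) with $\frac{17}8$ in place of $\beta$. In the next step give every term its full capacity. From then on use (U) and (L) as stated. This yields
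\[
S(\A,z)\le\sum_{d\in\mathcal D^*,\ d\mid P(z)}\mu(d)S(\A_d,x^\eta).
\]
Bound each leaf using $\xi^\pm$. The remainder terms add up to $\sum_{d\mid P(z)}\lambda^*(d)r_\A(d)$. The main term of a leaf is $|\A|g(d)V(x^\eta)(1+O(e^{-\varpi/\eta}))$, and the $O$-terms contribute $O(\eta^{-2}e^{-\varpi/\eta}|\A|V(z))$ in all.

By \eqref{eq:dim}, sums weighted by $g(p)$ converge to integrals against $dt/t$. So the rest is $2e^\gamma|\A|V(x)$ times the total value of the leaves, up to $o(1)$ in that value. Apply Lemma \ref{lem:rules} from the leaves upwards. The total value is at most $(\Phi_0^+(\vartheta/\tau)+E_*)/\vartheta$, where
\[
E_*=\int_2^{17/8}\log(v-1)\frac{dv}v+\int_{17/8}^\infty G(v)\frac{dv}v\le0.00361+0.442E_0<0.0169.
\]
Now $1\le\Phi_0^+(\vartheta/\tau)\le\Phi_0^+(s)$ and $2e^\gamma V(x)\Phi_0^+(s)/\theta\sim V(z)F(s)$. Part (2) follows for small $\varpi$ and $\eta$.\qed

\section{The remainder term}\label{sec:rem}

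The letters $D,G,s,\beta,\rho$ have new meanings in this section. Fix a small $\delta>0$ and put $\Delta=x^\delta$. All parameters are at most $x^{O(1)}$. We write $U\lf V$ for $U\ll\Delta^{O(1)}V$, with an absolute exponent. A function is \emph{flat} if it is supported in a fixed compact subset of $(0,\infty)$ and its $j$th derivative is $O_j(\Delta^{O(j)})$ for each $j\ge0$. Mellin inversion separates the variables in a flat weight, at the cost of a factor $\lf1$ and twists $n^{it}$ with $|t|\lf1$. Such twists preserve flatness.

\subsection{A large sieve inequality}
Take an orthonormal basis of the exceptional Maass cusp forms for $\Gamma_0(q)$. Write their eigenvalues as $(1-\theta_j^2)/4$ with $0<\theta_j\le\frac12$. Let $\rho_j(n)$ be their Fourier coefficients at $\infty$, normalized as in \cite{DI}. Put
\[
\mathfrak E_q(b,X)=\sum_jX^{\theta_j}\Big|\sum_nb_n\rho_j(n)\Big|^2.
\]
We quote four results of Deshouillers and Iwaniec. In each, $b$ is supported on $n\asymp N$.

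\smallskip
(a) \cite[Theorems 2 and 5]{DI} If $N\lf q$, then $\mathfrak E_q(b,X)\lf(1+\sqrt{NX/q})\|b\|^2$.

(b) \cite[\S8]{DI}, see also \cite[Corollary 3.10]{P1}. If $N\lf q$, then
\[
\mathfrak E_q(b,X)\lf\|b\|^2+\Big|\sum_{q\mid c}\frac1c\sum_{m,n}\overline{b_m}b_nS(m,n;c)\,\psi\Big(\frac{X\sqrt{mn}}c\Big)\Big|.
\]

(c) \cite[Theorem 7]{DI} and partial summation. If $b_n=W(n/N)$ with $W$ flat and $N\lf Q$, then $\sum_{q\le Q}\mathfrak E_q(b,Q^2/N)\lf QN$.

(d) \cite[Theorems 1 and 2, \S9.1]{DI} Let $q=rs$ with $(r,s)=1$. Let $b'$ be supported on $m\asymp M$, with $M,N\lf q$. If $W$ is flat and $1\lf X=\sqrt{X_1X_2}$, then
\[
\sum_{m,n}b'_mb_n\sum_{(c,r)=1}\frac{S(n\bar r,\pm m;sc)}{s\sqrt r\,c}W\Big(\frac{X\sqrt{mn}}{s\sqrt r\,c}\Big)\lf\|b\|\|b'\|+\mathfrak E_q(b,X_1)^{1/2}\mathfrak E_q(b',X_2)^{1/2}.
\]
This is Kuznetsov's formula at the cusps $\infty$ and $1/s$, followed by the spectral large sieve and Cauchy--Schwarz. We use the Atkin--Lehner scaling matrix, as in \cite[\S2]{KY}. The Atkin--Lehner operator and the reflection act unitarily on each eigenspace, so $\mathfrak E_q$ is the same at both cusps and for both signs.

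\begin{lemma}\label{lem:ls}
Let $G,\Lambda,H,K\gg1$ and $L=G\Lambda$. Suppose $KH\lf L$ and $N\ll H\Lambda$. For each triple $g\asymp G$, $\ell,\ell'\asymp\Lambda$ with $(\ell,\ell')=1$, put $q=g\ell\ell'$ and
\[
a_n=W\Big(\frac nN\Big)\sum_{h\ell'-h'\ell=n}w\Big(\frac hH\Big)\overline{w\Big(\frac{h'}H\Big)},\qquad b_m=\sum_{kn=m}\zeta_ka_n.
\]
Here $W,w$ are flat. The $\zeta_k$ are bounded, may depend on the triple, and are supported on $k\asymp K$ with $(k,q)=1$. Let $Y>0$ and $C_0=Y/\Lambda^2$. Then, summing over the triples,
\[
\sum\|b\|^2\lf L^2KH^2,\qquad\sum\mathfrak E_q\Big(b,\frac Y{KN}\Big)\lf L^2\big(KH^2+(KH)^{4/3}C_0^{2/3}\big).
\]
\end{lemma}
\begin{proof}
We have $\|a\|_\infty\ll1+H/\Lambda\lf G$ and $\|a\|_1\ll H(1+N/\Lambda)\ll H^2$. The divisor bound gives $\|b\|^2\lf K\|a\|^2$. There are $O(G\Lambda^2)$ triples, so the first claim follows. Since $KN\lf q$, (a) gives
\begin{equation}\label{eq:A}
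\sum\mathfrak E_q\lf L^2KH(1+N/\Lambda)(1+C_0^{1/2})\ll L^2KH^2(1+C_0^{1/2}).
\end{equation}
We shall also prove
\begin{equation}\label{eq:B}
\sum\mathfrak E_q\lf L^2(KH^2+K^2C_0).
\end{equation}
The lemma then follows from $\min(K^2C_0,KH^2C_0^{1/2})\le(KH)^{4/3}C_0^{2/3}$.

If $N\le\Lambda$, then \eqref{eq:B} follows from the middle expression in \eqref{eq:A}. So let $N>\Lambda$. Apply (b), separate the variables and open the Kloosterman sums. It remains to bound
\begin{equation}\label{eq:geom}
\frac1Y\sum_{g,\ell,\ell'}\ \sum_{k,k'}\ \sum_{\substack{c\asymp Y\\ q\mid c}}\ \sum_{yy'\equiv1\,(c)}\Big|\hat a\Big(\frac{-ky}c\Big)\hat a\Big(\frac{k'y'}c\Big)\Big|,\qquad\hat a(\alpha)=\sum_na_ne(n\alpha),
\end{equation}
where $W$ may have been twisted. We have $\hat a\ll HN/\Lambda$.

Apply Fourier inversion to $W$ and Poisson summation in $h,h'$. This shows that $\hat a(\alpha)$ is negligible unless $\alpha$ is within $\lf1/N$ of a point that is within $\lf1/H\Lambda$ of two fractions $u/\ell$ and $u'/\ell'$. In that case $j=u\ell'-u'\ell$ satisfies $|j|\lf J:=1+\Lambda/H$.

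Write $c=\ell\ell'c_0$, so that $c_0\asymp C_0$ and $g\mid c_0$. For $\alpha=ky/c$ put $v=ky-u\ell'c_0$ and $v_*=v+jc_0$. Then $|v|,|v_*|\lf V:=Y/N$, and
\[
ky\equiv v\pmod{\ell'c_0},\qquad ky\equiv v_*\pmod{\ell c_0}.
\]
Define $j',v',v_*'$ in the same way from $k'y'$. Since $yy'\equiv1$ modulo $c$,
\[
\ell'c_0\mid vv'-kk',\qquad\ell c_0\mid v_*v_*'-kk'.
\]
Fix $k,k'$ and count the tuples $(g,\ell,\ell',c_0,y)$. Given $c_0$, there are $\lf1$ choices for $g$. Given $\ell,\ell',c_0,v,j$, there are at most $(k,c)=(k,c_0)$ choices for $y$, and $(k,c_0)$ divides $v$.

\begin{itemize}
\item Suppose neither $vv'$ nor $v_*v_*'$ is $0$ or $kk'$. The pairs $(v,v')$, weighted by $(k,v)$, number $\lf V^2$. Each leaves $\lf1$ choices for $\ell',c_0$, then $\lf J^2$ for $j,j'$, and then $\lf1$ for $\ell$. This gives $\lf V^2J^2$ tuples.
\item Suppose $vv'=kk'$. There are $\lf1$ pairs $(v,v')$. The values of $c_0$, weighted by $(k,c_0)$, number $\lf C_0$. There are $O(\Lambda)$ choices for $\ell'$. There are $\lf J^2+\Lambda$ choices for $(j,j',\ell)$, since $v_*v_*'=kk'$ for only $\lf1$ pairs $(j,j')$. This gives $\lf C_0\Lambda(J^2+\Lambda)$ tuples.
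\item Suppose $vv'=0$. Then $\ell'c_0\mid kk'$, so $\ell'=1$ and $\Lambda\ll1$. There are $\lf1$ choices for $\ell,c_0$ and $O(C_0)$ for $y$.
\end{itemize}
The cases $v_*v_*'\in\{0,kk'\}$ are symmetric. Hence \eqref{eq:geom} is
\[
\lf\frac{K^2H^2N^2}{\Lambda^2Y}\big(V^2J^2+C_0\Lambda(J^2+\Lambda)\big)\ll K^2C_0(H+\Lambda)^2+K^2H^2\Lambda+K^2H^4.
\]
As $KH\lf L$ and $\Lambda\ll L$, this proves \eqref{eq:B}.
\end{proof}

\subsection{Kloosterman fractions}

\begin{proposition}\label{prop:K}
Let $C,D,H,K,L_1,L_2\gg1$ and $L=L_1L_2$. Suppose that
\[
D\ll C,\qquad CL_2\ll DL_1,\qquad KH\lf L,\qquad(KH)^4\le CD.
\]
Let $\psi_1,\psi_2\ge0$ and $w$ be flat. Let $\xi(\ell_1,\ell_2)$ be bounded and supported on $\ell_i\asymp L_i$ with $O(1)$ prime factors. Put
\[
\mathcal K=\sum_{k\le K}\sum_{c,d}\psi_1\Big(\frac cC\Big)\psi_2\Big(\frac dD\Big)\bigg|\sum_{\substack{(\ell_1d,\ell_2c)=1\\(k,\ell_1\ell_2)=1}}\xi(\ell_1,\ell_2)\sum_hw\Big(\frac hH\Big)e\Big(kh\frac{\overline{\ell_1d}}{\ell_2c}\Big)\bigg|^2,
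\]
and $\Omega=\sum_{c,d}\psi_1(c/C)\psi_2(d/D)$. Then
\[
\mathcal K\ll x^{o(1)}KHL\,\Omega+\Delta^{O(1)}CDL^2\bigg\{\Big(\frac{KH^2L^2}{CD}\Big)^{1/2}+\Big(\frac{K^4H^4}{CD}\Big)^{1/6}\bigg\}.
\]
\end{proposition}
\begin{proof}
Colour the primes red or blue independently at random. For coprime $\ell_1,\ell_2$, the probability that $\ell_1$ is entirely red and $\ell_2$ entirely blue is $\gg1$. Dividing $\xi$ by this probability and using convexity, we may assume that $\ell_1$ is red and $\ell_2$ blue for one fixed colouring.

Expand the square, and put
\[
r=[\ell_1,\ell_1'],\quad s=[\ell_2,\ell_2'],\quad g=(\ell_1,\ell_1')(\ell_2,\ell_2'),\quad\ell=\frac{\ell_1\ell_2}g,\quad\ell'=\frac{\ell_1'\ell_2'}g.
\]
Then $(r,s)=(\ell,\ell')=1$ and $q:=rs=g\ell\ell'$. Each $q$ arises $\lf1$ times. The summation conditions become $(rd,sc)=(k,q)=1$. The phase is $e(kn\,\overline{rd}/sc)$, where $n=h\ell'-h'\ell$.

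The terms with $n=0$ contribute $\ll x^{o(1)}KHL\Omega$, by the divisor bound. By symmetry it remains to treat $n>0$. Poisson summation turns the sum over $d$ into
\[
\frac D{sc}\sum_m\hat\psi_2\Big(\frac{mD}{sc}\Big)S(kn\bar r,m;sc).
\]
For $m=0$ the Ramanujan sum is at most $(kn,sc)$. These terms contribute $\lf DL^2KH^2$, which is acceptable because $KH^2/C\ll(K^4H^4/CD)^{1/2}$.

For $m\ne0$, localize $r\asymp R$, $s\asymp S$, $g\asymp G$ and $k\asymp K'\le K$. Localize smoothly $n\asymp N$ and $|m|\asymp M\lf SC/D$. Put $\Lambda=L/G$. Then $q\asymp RS\asymp L^2/G$ and $K'N\lf q$. Also $M\lf q$, because $C/D\ll L_1\ll R$. Separate the variables and apply (d), with $b$ as in Lemma \ref{lem:ls}, with $b'$ flat, and with
\[
X_1=\frac Y{K'N},\qquad X_2=\frac{(RS)^2}M,\qquad Y=\frac{C^2}R.
\]
Here $X^2=S^2RC^2/(MK'N)$, so $CD\lf X^2$. Since $R\gg L_1^2/G$ and $C/L_1\ll D/L_2$, we have $C_0=Y/\Lambda^2\ll G^3CD/L^3$.

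Now use Cauchy--Schwarz over the levels, then (c) and Lemma \ref{lem:ls}. The square of the contribution is
\[
\lf D^2R\cdot RSM\cdot L^2\big(KH^2+(KH)^{4/3}C_0^{2/3}\big)\lf\frac{CDL^6}{G^2}\Big(KH^2+G^2(KH)^{4/3}\frac{(CD)^{2/3}}{L^2}\Big).
\]
This gives the stated bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:II}}
Take $\delta$ small in terms of $\eps$, and put $R=R_0R_1R_2$. Note that $N^2R^2=ZL$ and $Z\ll x$. Hence $(NR)^4=Z\cdot ZL^2\ll x^{5/2}$.

\emph{Step 1: dispersion.} Since $P^-(r)\ge x^\eta$, we may replace $\1_{(mn,qr)=1}/\varphi(qr)$ by $\1_{(mn,q)=1}/r\varphi(q)$ at a total cost $O(x^{1-\eta/2})$. We may then replace this by $\1_{mn\equiv a\,(q)}/r$. Indeed $Q\ll x^{1/2-\eps}$, so the Bombieri--Vinogradov theorem for convolutions \cite[Theorem 0]{BFI} gives $\sum_{q\asymp Q}|\mathcal E(\alpha*\beta;q)|\ll x(\log x)^{-A}$. Our sum has become
\[
\sum_{(q,a)=1}\gamma_q\sum_m\beta_m\sum_{n,r}\alpha_n\tilde\lambda_r\1_{mn\equiv a\,(qr)},\qquad\tilde\lambda_r=\lambda_r-\1_{r=1}\sum_{r'}\frac{\lambda_{r'}}{r'}.
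\]
Here $\tilde\lambda$ is bounded and $\sum_r\tilde\lambda_r/r=0$.

Split the range of $n$ into $O(\Delta)$ intervals of length $N'=N/\Delta$. By Cauchy--Schwarz it suffices to show, for each interval and every $A$, that
\begin{equation}\label{eq:disp}
\sum_{\substack{q\asymp Q\\(q,a)=1}}\sum_m\psi\Big(\frac mM\Big)\Big|\sum_{n,r}\alpha_n\tilde\lambda_r\1_{mn\equiv a\,(qr)}\Big|^2\ll\frac{MN'^2}{Q(\log x)^A}.
\end{equation}
On expanding the square we have $(n,qr)=(n',qr')=1$ and $n-n'=qk$ for an integer $k$.

\emph{Step 2: common factors.} For given $m,n,n'$ only $O(1)$ pairs $r,r'$ occur. We discard three sets of terms.
\begin{itemize}
\item Those with $k=0$ contribute $\ll x^{o(1)}MN'$.
\item Those with $k\ne0$ and $(n,n')>1$ contribute $\ll(M/Q)\sum|\alpha_n\alpha_{n'}|\tau(|n-n'|)$. There are $O(N'^2/z_0)$ such pairs $n,n'$, so this is acceptable by Cauchy--Schwarz.
\item Those with $k\ne0$ and a prime $p\mid(k,r)$ have $qp\mid n-n'$ and $qp\mid mn-a$. They contribute $\ll x^{o(1)}\sum_q\sum_{p\ge x^\eta}MN'^2/(qp)^2$, which is acceptable. The same holds for $r'$.
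\end{itemize}
The congruences force $(r,r')\mid k$. So we are left with the terms having $k\ne0$ and $(n'r,nr')=(k,rr')=1$.

\emph{Step 3: Poisson summation.} Now $m$ lies in a single class $m_0$ modulo $qrr'$. The zero frequency is $M\hat\psi(0)/qrr'$. Dropping the coprimality conditions on $r,r'$ costs $O(x^{-\eta/2}MN'^2/Q)$, and the resulting sum vanishes because $\sum\tilde\lambda_r/r=0$.

Write $m_0n=a+qrj$ and $m_0n'=a+qr'j'$. Then $n'rj-nr'j'=ak$, whence
\[
\frac{m_0}{qrr'}\equiv ak\frac{\overline{n'r}}{nr'}+\frac a{nqrr'}\pmod1.
\]
Consider first the terms with coefficient $\lambda_r\overline{\lambda_{r'}}$. We may restrict to frequencies $0<|h|\le H:=\Delta^{1/4}QR^2/M$. Then $ah/nqrr'\ll\Delta/x$, and this part of the phase may be dropped. The weight of $h$ is
\[
\frac M{qrr'}\hat\psi\Big(\frac{hM}{qrr'}\Big)=\int\psi\Big(\frac{vqrr'}M\Big)e(-hv)\,dv,
\]
where $v\asymp M/QR^2$. Fix $v$, separate $q,r,r'$ by Mellin inversion, and split $h$ smoothly into dyadic ranges. The weight in $h$ is then flat. It suffices to bound each resulting exponential sum by $N'^2R^2\Delta^{-1/5}$.

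\emph{Step 4: the second Cauchy--Schwarz inequality.} Write $r=r_0r_1r_2$ and $r'=r_0'r_1'r_2'$, and set
\[
c=nr_0'r_1',\qquad d=n'r_0,\qquad\ell_1=r_1r_2,\qquad\ell_2=r_2'.
\]
Thus $C=NR_0R_1$, $D=NR_0$, $L_1=R_1R_2$ and $L_2=R_2$. In particular $CD=Z$, $D\le C$ and $CL_2=DL_1$.

Apply Cauchy--Schwarz with $\ell_1,\ell_2,h$ inside. Since $qk=n-n'$, there are $\ll x^{o(1)}Z\Delta^{-2}$ tuples of outer variables, and each triple $(k,c,d)$ arises $x^{o(1)}$ times. By positivity we may rename $|ak|$ as $k$ and sum over all $k\le K\asymp N'/Q$; signs are removed by conjugation. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\mathcal K\ll CDL^2\Delta^{-5/2}.
\end{equation}

We have $KH\ll\Delta^{-3/4}ZL/x\ll\Delta^{-3/4}L$. By \eqref{eq:cond},
\[
\frac{KH^2L^2}{CD}\lf\frac{QZL^4}{Nx^2}\le x^{-\eps},\qquad\frac{K^4H^4}{CD}\ll\frac Zx\Big(\frac{ZL^2}{x^{3/2}}\Big)^2\ll x^{-2\eps}.
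\]
So Proposition \ref{prop:K} applies, and its second term is acceptable. If $Z\le x^{1-\eps}$, then $KH\ll Lx^{-\eps}$ and the first term is acceptable too. If $R_0=R_1=1$, then $c=n$ and $d=n'$ lie in an interval of length $N/\Delta$. We may then choose flat majorants with $\Omega\ll CD\Delta^{-2}$, and the first term is $\ll x^{o(1)}CDL^2\Delta^{-11/4}$. This proves \eqref{eq:goal}.

\emph{Step 5: the other terms.} Suppose exactly one coefficient comes from the extra term of $\tilde\lambda$, say that at $r'=1$. Repeat Steps 3 and 4 with $c=n$, $d=n'$, $\ell_1=r$, $\ell_2=1$ and $H=\Delta^{1/4}QR/M$. Now $C=D=N$, the role of $L$ is played by $R$, and
\[
KH\ll\Delta^{-3/4}N^2R/x\ll\min\big(\Delta^{-3/4}R,\ Nx^{-3/8}\big).
\]
The first term in Proposition \ref{prop:K} is handled as in the case $R_0=R_1=1$. The second saves a fixed power of $x$, since $R\ll x^{7/24}$ and $N\ll x^{1/2}$. Finally, if $r=r'=1$, the nonzero frequencies are negligible because $Q\ll Mx^{-\eps}$. This proves \eqref{eq:disp}.\qed

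\subsection{Proof of Theorem \ref{thm:equi}}
We use the standard reduction, as in \cite{May}. Split every prime variable into intervals of ratio $1+(\log x)^{-B}$. By Cauchy--Schwarz and divisor bounds, the boxes meeting a boundary contribute $\ll x(\log x)^{O(1)-B/2}$. So do the integers $n\le x(\log x)^{-B}$. We may thus work in a single box, with $n\asymp x'$ for some $x'\ge x(\log x)^{-B}$ and with $b$ in a dyadic range.

Apply partial summation and Heath-Brown's identity \cite{HB} to each $p_i'$, keeping all variables free of primes below $z_0$. Subdivide once more. Then $c$ is replaced by convolutions of $O(1)$ sequences. Each is $\mu$, $1$ or $\log$, restricted to the integers in an interval with no prime factor below $z_0$. The M\"obius variables are $O(x^{1/3})$.

If some variable exceeds $x'^{2/3}$, its coefficient is $1$ or $\log$. All moduli are at most $x^{5/8}$, so the fundamental lemma of the sieve gives the result.

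Otherwise some subproduct has size between $x'^{1/3}$ and $x'^{2/3}$. So the sequence is $\alpha*\beta$ with $x'^{1/3}\ll N\ll x'^{1/2}$, and $\alpha$ satisfies the Siegel--Walfisz condition. Choose $\nu\in[\frac13,\frac12]$ with $N=x^{\nu+o(1)}$, and a partition with state $\mathbf u\in\mathcal C$. Let $q$ be $b$ times the primes in $I_*$, and let $r_i$ be the product of the primes in $I_i$. Up to factors $x^{o(1)}$,
\[
Q\le Nx^{-\varpi-u_1},\qquad L=x^{1/4-\varpi-u_2},\qquad Z=x^{\max(2\nu,\,1-2\varpi)-u_3}.
\]
If $2\nu\ge1-2\varpi$, then $u_3\ge0$ forces $R_0=R_1=1$. The inequalities defining $\mathcal C$ now give the hypotheses of Proposition \ref{prop:II}, with $x'$ for $x$ and $\eps=\varpi/2$.\qed

\section{Sieve bounds for shifted primes}

Let $\A=\{p+2:2<p\le x\}$, and work in Case II. Here $2e^\gamma|\A|V(x)\sim2\Pi(x)$. By Theorem \ref{thm:equi} and the linear sieve of level $x^\varpi$, a sum of leaves over a polytope is asymptotically $2\Pi(x)$ times its value, up to a factor $1+O(e^{-\varpi/\eta})$.

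\subsection{Lemmas}
Let $\omega$ be Buchstab's function. We recall that $\omega(u)\le\max(1/u,0.5672)$.

\begin{lemma}\label{lem:switch}
Let $\B$ be the multiset of products $p_1\cdots p_km\le x$, where $(t_1,\dots,t_k)$ lies in a polytope in $[\eta,1]^k$ and $P^-(m)\ge p_i$ for a fixed $i$. Suppose $u=(1-\sum t_j)/t_i\ge\frac32$ on the polytope. Then
\[
\#\{n\in\B:n-2\text{ prime}\}\le2\Pi(x)\Big(1.63\int\frac{\omega(u)}{t_i}\,\frac{dt_1\cdots dt_k}{t_1\cdots t_k}+o(1)\Big).
\]
\end{lemma}
\begin{proof}
By Buchstab's asymptotic formula, $|\B|$ is asymptotically $x/\log x$ times the integral. Apply Theorem \ref{thm:main}(2) to $\B-2$, with $s=2$ and $\eps$ small. On factoring $m$ into primes, Theorem \ref{thm:equi} bounds the remainder. The main term is at most $3.26\,\mathfrak S|\B|/\log x$, because $1.017\cdot\frac{16}5<3.26$.
\end{proof}

A switched term in (L) has $t\le\frac5{16}$ and $u\ge y+3/(8t)>2$. Since $1.63\cdot0.5672<\kappa$, Lemma \ref{lem:switch} justifies the value $\kappa/t$ given to it.

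It remains to expand the upper nodes that Lemma \ref{lem:rules} does not cover.

\begin{lemma}\label{lem:W}
An upper node with $d>1$ and $s\le\frac52$ has an expansion of value at most $(1+E_1)/\rho=0.987/\rho$.
\end{lemma}
\begin{proof}
If $\rho\le\frac72\eta$, bound the node by the leaf $S(\A_d,x^\eta)$, whose value is at most $0.983/\rho$.

Otherwise put $w=\max(0.26,\eta/\rho)<\frac27$. Let $p,p_1,p_2,p_3$ run over $[x^{w\rho},x^{0.4\rho})$, and note that $0.4\rho\le\tau$. The inequality $\1_{j=0}\le1-\frac j2+\frac12\max(j-2,0)$ gives
\begin{equation}\tag{W}
\begin{split}
S(\A_d,x^\tau)\le{}&S(\A_d,x^{w\rho})-\frac12\sum_pS(\A_{dp},x^{w\rho})\\&+\frac12\sum_{p_1<p_2<p_3}\#\{dp_1p_2p_3m\in\A:P^-(m)\ge p_2\}.
\end{split}
\end{equation}
Here we ignore elements divisible by some $p^2$. Over the whole recursion they contribute $O(x^{1-\eta/2})$.

We bound the last sum by Lemma \ref{lem:switch}. Write $p_i=x^{\rho v_i}$. Since $d\ge x^\tau\ge x^{0.4\rho}$, we have $1.4\rho\le\frac58$, and so $x/d\ge x^{\rho+3/8}\ge x^{1.84\rho}$. Hence $u\ge(1.84-v_1-v_2-v_3)/v_2$. This gives $\omega(u)\le0.5672$ if $v_2\le0.38$, and $\omega(u)\le0.625$ always. Also
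\[
\int_{0.26<v_1<v_2<v_3<0.4}\frac{dv_1\,dv_2\,dv_3}{v_1v_2^2v_3}=\frac{165}{26}\log\frac{20}{13}-\frac{35}{13}<0.04151,
\]
and the part with $v_2>0.38$ is below $0.0015$. So the last term of (W) has value at most $\frac12\kappa\cdot0.0417/\rho<0.0193/\rho$.

If $w>0.26$, the other terms are leaves. The total value, multiplied by $\rho$, is then at most
\[
\frac{e^{-\gamma}}{2w}\Big(1-\frac12\log\frac{0.4}w\Big)+0.0193<0.92.
\]

If $w=0.26$, the first term is an upper node with $s=\frac{50}{13}$. For $p=x^{\rho v}$ with $v\le0.4$, Lemma \ref{lem:cap} gives $dp$ the capacity $\rho(1-v)$. So the terms of the sum over $p$ are lower nodes with $s=(1-v)/w>2$. The total value, multiplied by $\rho$, is at most
\[
\Phi^+\big(\tfrac{50}{13}\big)-\frac12\int_{0.26}^{0.4}\Phi^-\Big(\frac{1-v}{0.26}\Big)\frac{dv}{v(1-v)}+0.0193.
\]
We have
\[
\Phi_0^+\big(\tfrac{50}{13}\big)=1+\int_2^{37/13}\log(v-1)\frac{dv}v<1.11285,\qquad E\big(\tfrac{50}{13}\big)<0.0005.
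\]
Half the integral exceeds $0.14625$ with $\Phi_0^-$ in place of $\Phi^-$, and is below $0.0001$ with $\widetilde G$ in place of $\Phi^-$. The total is therefore less than $0.9865$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:shifted}}
Take $\vartheta=\frac58-4\varpi$, write $z=x^\tau$, and put $s_0=\vartheta/\tau$. Below the root we use Lemma \ref{lem:W} for upper nodes with $s\le\frac52$, and (U) or (L) for all other nodes. The recursion has bounded depth and is governed by linear inequalities in the exponents. It ends with finitely many sums over polytopes, each consisting of leaves or of terms covered by Lemma \ref{lem:switch}. The latter always occur with the sign that calls for an upper bound.

By Lemmas \ref{lem:rules} and \ref{lem:W}, $S(\A,z)/2\Pi(x)$ is thus bounded by the value of the expansion at the root, up to $O(\eta^{-O(1)}e^{-\varpi/\eta})+o(1)$.

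\emph{Lower bound.} We may assume $s>2$, and take $\varpi$ so small that $s_0\ge2$. Apply (L) at the root. By Lemma \ref{lem:top} every term has full capacity, so the value is at least $(\Phi_0^-(s_0)-G(s_0))/\vartheta$. On $[2,3]$ we have $G\le G(3)<-0.0006$. On $[3,\infty)$ we have $G\le G(\frac72)<0.0023<0.004\,\Phi_0^-$.

\emph{Upper bound.} Apply (U) at the root. Consider the lower node attached to $p_1$, and put $y=\vartheta/t_1-1\ge2$. If $y\ge\frac{17}8$, all its terms have full capacity by Lemma \ref{lem:top}, so we may use $G(y)$ in place of $\widetilde G(y)$.

If $2\le y<\frac{17}8$, put $y'=(\vartheta-t_1)/t_2-1$. The terms with $y'\ge\frac87$ still have full capacity, since then $2t_1+3t_2\le\frac75\vartheta+\frac35t_1\le\frac85\vartheta$. We switch the others. This adds to $G(y)$ at most $\frac17(\kappa-\frac78\cdot0.987)<0.009$.

Hence the value at the root, multiplied by $\vartheta$, is at most
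\[
\Phi_0^+(s_0)+\int_{\max(s_0-1,2)}^\infty G(v)\frac{dv}v+0.0006\cdot\1_{s_0<25/8}.
\]
The integral is below $-0.0014$ for $s_0\le3$. It is negative for $s_0\le\frac{25}8$, and below $0.0008$ always. So this expression is at most $\Phi_0^+(s_0)$ for $s_0\le3$, and at most $1.001\,\Phi_0^+(s_0)$ in general.

Let $x\to\infty$, then $\eta\to0$, and then $\varpi\to0$. Since $\frac{16}5\Pi(x)\Phi_0^+(s)\sim\pi(x)V(z)F(s)$, and likewise for $\Phi_0^-$ and $f$, the theorem follows.\qed

\end{document}
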